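\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*),itemsep=.2em}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\inner}{[\mathcal P(t)]}
\newcommand{\original}{[\mathcal P_0]}
\newcommand{\Unull}{U^{\mathrm{null}}}

\begin{document}

\title{Providing Certainty under Arbitrary Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi, Schlom, and Zhu (2026) show that a principal who wants an agent to invest early should provide certainty, when a binary state is revealed through breakdown signals. We solve their model for every state space and every public signal process. The optimal policy shares risk at a Pareto weight that ratchets down only when an agent who had waited would be ready to invest. We compute this weight by backward induction. Whenever the optimal policy is interior and inefficient, a mean-preserving spread of the agent's payoff would benefit the principal. When the agent earns no rent, the value of investing, measured when a waiting agent would make up his mind, is a mean-preserving contraction of its efficient counterpart. With a binary state, the same holds for ex post payoffs, under all preferences, if and only if all information arrives on a single date.
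\end{abstract}

\section{Introduction}\label{sec:intro}

A government that wants a firm to invest today must compete with the firm's option to wait for news. Choi, Schlom, and Zhu (2026), henceforth CSZ, show that when the investment date cannot be contracted on, the government should \textit{provide certainty}: it should protect the firm against bad outcomes by more than efficient risk-sharing requires. Their theorem concerns a binary state and a breakdown process, in which any bad news is conclusive. News about costs, demand, or the budget is rarely of this kind. It comes in degrees, and it can be reversed.

We remove the restriction on information, and determine in which sense certainty is then provided. The answer can be seen in an example. There are three periods and a state $\theta\in\{0,1\}$. In period 1, news is good or bad with equal probability, and moves the probability of $\theta=1$ from $1/2$ to $3/4$ or $1/4$. In period 2, the state is revealed, and the principal (she) pays a subsidy $y$ that may depend on the public history. The agent (he) obtains
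\[
y+12\theta-I_t,\qquad (I_0,I_1,I_2)=(12,13,17),
\]
by investing in period $t$, and $0$ by never investing. The principal minimizes $\E[y^2]$ subject to inducing investment in period 0.

\paragraph*{First Best.} If the investment date is contractible, the principal pays the flat subsidy $y=6$, and the agent breaks even. If it is not, this subsidy fails. The agent earns $9/8$ by waiting, investing after good news, and investing after bad news only once he sees $\theta=1$.

\paragraph*{Second Best.} At each point in the tree, find the smallest \textit{flat} subsidy under which the agent would invest there. It is $9$ in period 0. It is $4$ after good news and $35/3$ after bad news. In period 2, it is $5$ if $\theta=1$ and $17$ if $\theta=0$. We will show that the optimal subsidy is the smallest of these numbers along the realized path. Thus $y=4$ after good news. After bad news, $y=5$ if $\theta=1$, and $y=9$ if $\theta=0$.

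This rule does not give the agent a less risky ex post payoff. He receives $\pm6$ under the first best, but he now receives $-8$ when good news is followed by the bad state. What the rule does reduce is the dispersion that a waiting agent could exploit. Such an agent makes up his mind at one of three points: good news, bad news followed by $\theta=1$, or bad news followed by $\theta=0$. The values of investing at these points are
\[
(2,\,1,\,-11)\ \text{ under the first best},\qquad (0,\,0,\,-8)\ \text{ under the second best}.
\]
Each value has moved toward zero, and the mean is $-3$ in both cases.

\subsection{Overview of the Paper}

Section \ref{sec:setup} presents the model of CSZ with an arbitrary state space and signal process. Signals need not be discrete or Markov, and states need not be ordered.

Section \ref{sec:optimal} solves the model. CSZ reduce the agent's deviations to a one-dimensional family of ``simple'' stopping times, which has no counterpart here. We summarize all deviations by one non-increasing multiplier process. This gives a necessary and sufficient condition for optimality, and a recursion for the solution (Theorem \ref{thm:ratchet}). We then prove that certainty is provided under every signal process (Theorem \ref{thm:certainty}). The three inequalities in the main theorem of CSZ follow as a special case (Corollary \ref{cor:breakdown}). The choice of investment time reduces to an ordinary stopping problem (Theorem \ref{thm:original}).

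Section \ref{sec:rent} turns to global comparisons with efficient rules. The contraction in the example holds under every signal process whenever the agent earns no rent (Theorem \ref{thm:contraction}). He earns none if investment timing and policy are not complements. For that case, Section \ref{sec:lookback} gives the optimal rule in closed form (Theorem \ref{thm:lookback}).

Section \ref{sec:expost} shows where the theory stops. The strongest statement one might hope for is that the agent's \textit{ex post} payoff is a mean-preserving contraction of the efficient one. For a binary state, we characterize the signal processes under which this is true (Theorem \ref{thm:expost}). We also show that the comparison can be reversed, and that the interiority condition in Theorem \ref{thm:certainty} cannot be dropped.

\section{Setup}\label{sec:setup}

Time runs from $0$ to $T<\infty$. The agent can invest once, and the principal implements a policy in $[0,\bar y]$ at the end of period $T$.

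\paragraph*{Signals and Histories.} At the start of each period $s\ge1$, both players see a signal $x_s$. The signals take values in arbitrary measurable spaces, and are drawn from arbitrary transition kernels given past signals. A \textit{node} of date $s$ is a sequence $(x_1,\dots,x_s)$, and a \textit{history} is a node of date $T$. We write $\E_s$ and $\Pb_s$ for expectation and probability given the node. The state $\theta$ is any measurable function of the history. Relations between random variables hold almost surely, and $\min\emptyset=\infty$.

\paragraph*{Policy Rule.} The principal commits in period 0 to a measurable map $y$ from histories to $[0,\bar y]$. It cannot depend on what the agent does. We call $y$ \textit{interior} if $0<y<\bar y$.

\paragraph*{Payoffs.} If the agent invests in period $t$, he receives $u(\theta,y,t)$ and the principal receives $v(\theta,y,t)$. Never investing is denoted $t=\infty$. Given a rule $y$, we write $u_s=u(\theta,y,s)$.

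\paragraph*{Agent's Problem.} The agent picks a stopping time $\tau$ to maximize $\E[u_\tau]$. His payoff from investing, his payoff from waiting, and his gain from waiting are
\[
U_s=\E_s[u_s],\qquad C_s=\E_s\big[\max\{U_{s+1},C_{s+1}\}\big]\ \text{ with } C_T=0,\qquad Q_s=C_s-U_s .
\]
We write $U_s(y)$, and so on, when the rule needs to be specified. A \textit{best response} at a node of date $t$ is a stopping time $\sigma\ge t$ that maximizes $\E_t[u_\sigma]$.

\paragraph*{Principal's Problem.} The principal solves
\[
\original\qquad\quad \max_{y,\tau}\ \E[v(\theta,y,\tau)]\quad\text{subject to $\tau$ being a best response to $y$ at date 0.}
\]

\paragraph*{Payoff Assumptions.} The following notion of impatience is due to CSZ.

\begin{defn}
A function $f(\theta,y,t)$ has \textit{aggregate positive monotonicity (APM)} if, for all $t<s\le T$ and all finite families $(\alpha_i,\theta_i,y_i)$ with $\alpha_i>0$,
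\[
\textstyle\sum_i\alpha_if(\theta_i,y_i,s)\ge0\quad\Longrightarrow\quad \sum_i\alpha_if(\theta_i,y_i,t)\ge\sum_i\alpha_if(\theta_i,y_i,s).
\]
\end{defn}

\begin{assumption}\label{ass:A}
We have $u(\theta,y,\infty)=0$, and $u(\theta,y,t)=\phi(t)w(\theta,y)+g(\theta,t)$ for $t\le T$, where $w$ and $g$ are bounded and measurable. Moreover:
\begin{enumerate}
\item $w$ is concave and continuously differentiable in $y$, with $w_y>0$.
\item $\phi(0)\ge\dots\ge\phi(T)>0$.
\item $u$ has APM.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:P}
The function $v$ is bounded and measurable. For all $\theta$, $y$, and $t\le T$:
\begin{enumerate}
\item $v(\theta,\cdot,t)$ is continuous, strictly concave, and differentiable on $(0,\bar y]$. There is a constant $\bar\mu>0$ with $v_y(\theta,\bar y,t)+\bar\mu\, w_y(\theta,\bar y)\ge0$.
\item $v(\theta,y,\infty)\le v(\theta,0,\infty)=0\le v(\theta,0,t)$.
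\item $v$ has APM.
\end{enumerate}
\end{assumption}

Both assumptions are maintained throughout. With finitely many states, boundedness and the existence of $\bar\mu$ are automatic. We abbreviate $g_s=g(\theta,s)$, and identify date $T+1$ with $\infty$, so that $\phi(T+1)=g_{T+1}=u_{T+1}=0$.

\begin{rem}\label{rem:CSZ}
In the \textit{CSZ model}, $\theta\in\{0,1\}$, and there are $T+1$ histories, each with positive probability. Under $\bfb_s$, a breakdown in period $s$ reveals $\theta=0$. Under $\bfa$, there is no breakdown and $\theta=1$. CSZ also assume that $u$, $u_y$, $v_y$, and $v(\cdot,0,t)$ are weakly higher when $\theta=1$, that $u(0,0,t)<0$, and that $v(\theta,0,t)$ is non-increasing in $t$. They allow any $y\ge0$, with $v\to-\infty$ as $y\to\infty$.

Our cap $\bar y$ is harmless in their model. There are finitely many nodes, and at each node the uncapped inner problem of Section \ref{sec:optimal} has a solution if it is feasible. We take $\bar y$ strictly above all of these solutions. The inner problems then keep their solutions and values. The upper bound \eqref{eq:upper} holds without a cap, so $\original$ keeps its value as well.
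\end{rem}

\section{Optimal Policy Rule}\label{sec:optimal}

Like CSZ, we follow the two steps of Grossman and Hart (1983). Fix a node of date $t$. The \textit{inner problem} is to make the agent invest there:
\[
\inner\qquad\quad \max_y\ \E_t[v(\theta,y,t)]\quad\text{subject to}\quad U_t\ge C_t .
\]
The constraint rules out every way of waiting. Only the policy following the node matters, and all statements about $\inner$ are conditional on the node.

\subsection{Efficient Benchmark}

For a Pareto weight $\mu\ge0$, let
\[
H(\theta,\mu)=\max_{y\in[0,\bar y]}\ \big\{v(\theta,y,t)+\mu\,w(\theta,y)\big\},
\]
and let $Y(\theta,\mu)$ be the maximizer. It is continuous and non-decreasing in $\mu$, and equals $\bar y$ for $\mu\ge\bar\mu$. A rule is \textit{efficient} if it equals $y^c:=Y(\theta,c)$ for a constant $c\ge0$. Such a rule maximizes the principal's payoff subject to a lower bound on the agent's, as in the first best.

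\subsection{Solving the Inner Problem}

Under moral hazard, the Pareto weight depends on the history. A \textit{ratchet} is a bounded adapted process $\lambda_t\ge\lambda_{t+1}\ge\dots\ge\lambda_T\ge0$. It has a \textit{cut} at $s>t$ if $\lambda_s<\lambda_{s-1}$. Let $d_s=\phi(s)-\phi(s+1)\ge0$, and define
\[
z_s=\sum_{r=t}^{s-1}d_r\lambda_r,\qquad \mu_s=z_s+\phi(s)\lambda_s .
\]
Then $\mu_{s-1}-\mu_s=\phi(s)(\lambda_{s-1}-\lambda_s)$, so $\mu_s$ falls at cuts and is otherwise constant. We think of $\mu_s$ as the weight currently promised to the agent. The part $z_s$ is \textit{vested}, in that no later cut can remove it. The final weight is $\mu_T=z_{T+1}$.

\begin{defn}
A ratchet \textit{supports} $y$ if $y=Y(\theta,\mu_T)$ and, for every $s\ge t$,
\begin{align}
Q_s(y)&\le0\quad\text{if $s=t$ or there is a cut at $s$},\tag{R1}\label{R1}\\
Q_s(y)&\ge0\quad\text{if $\lambda_s>0$}.\tag{R2}\label{R2}
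\end{align}
\end{defn}

To construct such a ratchet, fix $K$ with $Kd_s\ge\bar\mu$ whenever $d_s>0$. For $z\ge0$ and $\ell\in[0,K]$, set $J_{T+1}(z,\ell)=H(\theta,z)$ and
\begin{equation}\label{eq:recursion}
\begin{aligned}
G_s(z,\ell)&=\E_s\big[J_{s+1}(z+d_s\ell,\ell)+\ell\,(g_s-g_{s+1})\big],\\
J_s(z,\ell)&=\min_{0\le\ell'\le\ell}G_s(z,\ell').
\end{aligned}
\end{equation}
The \textit{index} $L_s(z)$ is the smallest minimizer of $G_s(z,\cdot)$ on $[0,K]$.

\begin{thm}[Optimal Ratchet]\label{thm:ratchet}
The problem $\inner$ is feasible if and only if the constant rule $\bar y$ is feasible. In that case:
\begin{enumerate}
\item It has a unique solution. A rule is the solution if and only if some ratchet supports it.
\item The solution is supported by the ratchet
\begin{equation}\label{eq:index}
\lambda_t=L_t(0),\qquad \lambda_s=\min\{\lambda_{s-1},\,L_s(z_s)\}\quad (s>t).
\end{equation}
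\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{pf:ratchet}.
\end{proof}

For intuition, imagine a population of agents who deviate by waiting, and let $\lambda_s$ be the mass that has not invested by the end of period $s$. Conditions \eqref{R1} and \eqref{R2} say that each of them behaves optimally. At a given history, an extra unit of $w$ raises the cost of waiting through period $s$ by $d_s$. Its total deterrent value is therefore $\sum_sd_s\lambda_s=\mu_T$, and the principal treats this value as a Pareto weight.

\subsection{Provision of Certainty}

The weight is cut only when investing looks attractive. The distortion therefore runs against the agent's fortunes.

\begin{thm}[Provision of Certainty]\label{thm:certainty}
Let $y$ solve $\inner$, and take any supporting ratchet.
\begin{enumerate}
\item Let $c\ge0$. Then $\E_t[u_t\one\{\mu_T\le c\}]\ge0$. If the event $\{\mu_T>c\}$ has positive probability, then so does the part of it on which $u_t\le0$ or $y=0$.
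\item If $y$ is interior and not efficient, there is a rule $\tilde y$ such that $u(\theta,\tilde y,t)$ is a mean-preserving spread of $u(\theta,y,t)$ and $\E_t[v(\theta,\tilde y,t)]>\E_t[v(\theta,y,t)]$.
\item With $\gamma_s=g_s/\phi(s)$, we have
\[
\operatorname{Cov}_t(\mu_T,u_t)=-\,U_t\,\E_t[\mu_T]-\phi(t)\,\E_t\sum_{s=t+1}^T(\mu_{s-1}-\mu_s)(\gamma_t-\gamma_s).
\]
The covariance is non-positive if $\gamma_s$ is non-increasing in $s$. It is negative if $\gamma_s$ is strictly decreasing in $s$ and $y$ is not efficient.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{pf:certainty}.
\end{proof}

Part (b) is the sense in which CSZ speak of providing certainty. Holding the investment date fixed, less certainty would leave the agent indifferent and help the principal. Part (a) locates the improvement. At any threshold, the low-weight histories include some where the agent does not lose, and the high-weight histories include some where he does not gain. Moving utility from the latter to the former is cheap and spreads out his payoff.

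Part (c) identifies one spread that works for all signal processes. Suppose $y$ is interior and there are finitely many histories. Stretching the agent's payoff to $u_t+\epsilon(u_t-U_t)$ raises the principal's payoff at the rate $-\operatorname{Cov}_t(\mu_T,u_t)/\phi(t)$. Monotonicity of $\gamma_s$ is the sufficient condition for APM given by CSZ, and it holds in both of their applications.

We recover the inequalities in Theorem 1 of CSZ, including at corners. Conditions \eqref{R1} and \eqref{R2} take the place of their statements about binding constraints.

\begin{cor}[Breakdown Signals]\label{cor:breakdown}
In the CSZ model, let $y$ solve $\inner$ at the no-breakdown node of date $t<T$. Then $y(\bfb_{t+1})\ge\dots\ge y(\bfb_T)$,
\[
\frac{v_y(0,y(\bfb_T),t)}{u_y(0,y(\bfb_T),t)}\le\frac{v_y(1,y(\bfa),t)}{u_y(1,y(\bfa),t)},\qquad\text{and}\qquad u(1,y(\bfa),t)\ge u(0,y(\bfb_{t+1}),t).
\]
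\end{cor}
\begin{proof}
See Appendix \ref{pf:breakdown}.
\end{proof}

\subsection{Solving the Original Problem}

At each node of date $t$, let $y^{(t)}$ and $W_t$ be the solution and value of $\inner$, with $W_t=-\infty$ if it is infeasible. Let $W_\infty=0$. Let $\tau^*$ be the earliest stopping time that maximizes $\E[W_\tau]$; it is found by backward induction.

\begin{thm}[Reduction to a Stopping Problem]\label{thm:original}
The value of $\original$ is $\max_\tau\E[W_\tau]$. Moreover:
\begin{enumerate}
\item Let $y^*=y^{(t)}$ on $\{\tau^*=t\}$, and $y^*=0$ on $\{\tau^*=\infty\}$. Then $(y^*,\tau^*)$ solves $\original$.
\item If $(y,\tau)$ solves $\original$, then $\tau$ maximizes $\E[W_\tau]$, and $y=y^{(t)}$ on $\{\tau=t\}$ for every $t\le T$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{pf:original}.
\end{proof}

The proof uses an observation of CSZ: if the agent wants to invest earlier than planned, the principal is happy to let him. By part (b), our results on $\inner$ apply at almost every investment node of \textit{every} solution to $\original$. No restriction to simple stopping times is needed.

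\section{Agent's Rent and Global Certainty}\label{sec:rent}

Theorem \ref{thm:certainty} compares the optimal rule with nearby rules. We now compare it with efficient rules. The comparison depends on whether the agent earns rent, so we study rent first.

The rule $y^0$ is the one the principal would choose if investment were assured. Following CSZ, let $\Unull=\max\{U_t(y^0),C_t(y^0)\}$. The solution $y$ to $\inner$ satisfies $y\ge y^0$, so the agent's \textit{rent} $U_t(y)-\Unull$ is non-negative. The link that CSZ find between rent and complementarity does not depend on the signal process.

\begin{prop}[Rent]\label{prop:rent}
Let $y$ solve $\inner$.
\begin{enumerate}
\item If $\phi$ is constant on $\{0,\dots,T\}$, the rent is zero.
\item If $\phi(t+1)<\phi(t)$, $y$ is interior, $y\ne y^0$, and $\Unull>0$, the rent is positive.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix \ref{pf:rent}.
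\end{proof}

An agent who follows a stopping time $\rho$ makes up his mind at $\rho\wedge T$. Under a rule $y'$, the normalized value of investing at that moment is
\[
X_\rho(y')=U_{\rho\wedge T}(y')\,/\,\phi(\rho\wedge T).
\]

\begin{thm}[Contraction]\label{thm:contraction}
Let $y$ solve $\inner$. The rent is zero if and only if, for every efficient rule $y^c$, there is a best response $\rho$ to $y$ such that
\begin{equation}\label{eq:crossing}
y\le y^c\ \text{ on }\{\rho<\infty\},\qquad y\ge y^c\ \text{ on }\{\rho=\infty\}.
\end{equation}
For such a $\rho$, the variable $X_\rho(y)$ lies between $0$ and $X_\rho(y^c)$. If also $U_t(y^c)=U_t(y)$, then $X_\rho(y)$ is a mean-preserving contraction of $X_\rho(y^c)$, and a strict one unless $y=y^c$.
\end{thm}
\begin{proof}
See Appendix \ref{pf:rent}.
\end{proof}

By continuity, there is always an efficient rule with $U_t(y^c)=U_t(y)$. We call it the \textit{comparable} efficient rule. Relative to it, the principal pays less wherever the waiting agent would end up investing, and more wherever he would stay out. Neither interiority nor an ordering of states is needed.

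With rent, the contraction can fail (Appendix \ref{pf:rentexample}). Complementarity gives the principal a second way to deter waiting. She can pay generously after late good news, because a late investor captures only part of that payment.

\section{Lookback Policy Rule}\label{sec:lookback}

In this section, $\phi(0)=\dots=\phi(T)=1$. Nothing vests before the end, so $\mu_s=\lambda_s$, and the index can be read off the agent's behavior under efficient rules.

\begin{thm}[Lookback Rule]\label{thm:lookback}
Let $L_s$ be the smallest $c\in[0,K]$ such that the agent, facing the efficient rule $y^c$, is willing to invest at the current node of date $s$. Let $L_s=K$ if there is no such $c$. If $\inner$ is feasible, its solution is
\[
y=Y\Big(\theta,\ \min_{t\le s\le T}L_s\Big).
\]
\end{thm}
\begin{proof}
See Appendix \ref{pf:lookback}.
\end{proof}

The principal starts by promising the cheapest efficient rule that induces investment. She switches to a cheaper efficient rule whenever that rule would have sufficed for an agent who had waited. Each $L_s$ is computed as if no further switch were possible.

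\begin{example}[Renewing Subsidies]
In the subsidy application of CSZ, $w$ is proportional to $y+\theta$, and the principal's cost is an increasing, strictly convex function of $y$ alone. The efficient rules are then the flat subsidies. Under any signal process, the optimal subsidy is the smallest flat subsidy that would have induced investment at some node on the realized path from date $t$ on. It does not depend on the cost function. This is the rule used in Section \ref{sec:intro}.
\end{example}

The theorem has two further consequences. The first extends the front-loading result of CSZ to monotone Markov signals. The second solves their model for an arbitrary \textit{waiting premium} $A$, whereas they treat increasing and decreasing premia. To define $A$, let $\tau_r$ be the strategy of investing in period $r$ if there has been no breakdown, and never otherwise. The payoff from $\tau_{i-1}$ exceeds that from $\tau_i$ by $\Pb(\bfb_i)[w(0,y(\bfb_i))-A(i)]$, where $A(i)$ does not depend on $y$.

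\begin{cor}\label{cor:lookback}
Let $y$ solve $\inner$.
\begin{enumerate}
\item Suppose the signals form a real-valued Markov process whose transitions are increasing in the first-order stochastic sense, and $\theta=x_T$. Suppose $u$, $u_y$, $v_y$, and $g_s-g_{s+1}$ (for $s<T$) are non-decreasing in $\theta$. Then $L_s$ is a non-increasing function of $x_s$. Hence the final weight is non-increasing in every signal.
\item In the CSZ model, let $\bar A(r,k)$ be the average of $A(r+1),\dots,A(k)$ with weights $\Pb(\bfb_i)$. Let $c_r$ be the smallest $c\in[0,K]$ such that $\tau_r$ has a non-negative payoff under $y^c$, or $K$ if there is none. For $s>t$,
\[
w(0,y(\bfb_s))=\min_{t\le r<s}\ \max\Big\{w\big(0,Y(0,c_r)\big),\ \max_{r<k\le T}\bar A(r,k)\Big\}.
\]
\end{enumerate}
\end{cor}
\begin{proof}
See Appendix \ref{pf:lookback}.
\end{proof}

\section{Ex Post Certainty}\label{sec:expost}

In the two-period example that opens CSZ, the agent's ex post payoff is a mean-preserving contraction of his first-best payoff. They do not claim this for their main model. We now determine when it holds. Let $\theta\in\{0,1\}$ and $\pi_s=\Pb_s(\theta=1)$, with $0<\pi_0<1$. Information is \textit{one-shot} if there is a deterministic date $r$ such that $\pi_s=\pi_0$ for $s<r$ and $\pi_s=\theta$ for $s\ge r$.

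\begin{thm}[Ex Post Contraction]\label{thm:expost}
Let $y$ solve $[\mathcal P(0)]$, and let $y^c$ be the comparable efficient rule.
\begin{enumerate}
\item If information is one-shot, then $u(\theta,y,0)$ is a mean-preserving contraction of $u(\theta,y^c,0)$.
\item Under every other signal process, this conclusion fails for some payoffs that satisfy all the assumptions of CSZ. These payoffs have constant $\phi$, make $y$ interior, and make investment in period 0 optimal in $\original$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{pf:expost}.
\end{proof}

In particular, the ex post comparison can fail under breakdown signals as soon as $T\ge2$. A cut made after inconclusive good news stays in force if the state turns out to be bad. This effect can be strong enough to reverse the comparison.

\begin{prop}[Reversal]\label{prop:reversal}
Let $T=2$, and let $\pi_1$ equal $1/3$ or $2/3$ with equal probability. Each of the following occurs for some payoffs that satisfy all the assumptions of CSZ, have constant $\phi$, and make investment in period 0 optimal.
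\begin{enumerate}
\item The optimal rule is interior, and the agent's ex post payoff is a strict mean-preserving \textit{spread} of his payoff under the comparable efficient rule.
\item The optimal rule is inefficient and equals zero when $\theta=0$, and no mean-preserving spread of the agent's ex post payoff benefits the principal.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix \ref{pf:reversal}.
\end{proof}

Part (b) shows that Theorem \ref{thm:certainty}(b) is false without interiority. Theorem \ref{thm:contraction} applies in both cases, since $\phi$ is constant.

\section{Related Literature}

The model, the APM condition, and the idea of providing certainty are due to CSZ, who build on the bad news principle of Bernanke (1983). Our Theorem \ref{thm:certainty} extends their Theorem 1, and our Theorem \ref{thm:original} extends their Theorems 2 and 3. Our Proposition \ref{prop:rent} is a node-by-node counterpart of their results on rent. They obtain necessary conditions for optimality, and describe the solution further when $\phi$ is constant and the waiting premium is monotone. Our Theorem \ref{thm:ratchet} constructs it in all cases.

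Our methods have precedents in two literatures. Contracts that move in only one direction, and cumulative multipliers that act as Pareto weights, are familiar from models of limited commitment (Harris and Holmstr\"om, 1982; Miao and Zhang, 2015; Marcet and Marimon, 2019). There, the agent's weight rises when he is tempted to leave. Here, it falls when a waiting agent would be tempted to enter.

The dual problem behind \eqref{eq:recursion} is a monotone control problem. The link between such problems and optimal stopping is developed by Karatzas and Shreve (1984). Their solution by the running extremum of an index is the subject of Bank and El Karoui (2004). El Karoui and Meziou (2008) use such an index to find the least dispersed martingale above a given floor, a result close in spirit to our subsidy example. That $L_s$ can ignore later cuts parallels the myopia principle of Leahy (1993) and Baldursson and Karatzas (1997). Theorem \ref{thm:lookback} brings these ideas to hidden investment timing. With complementarity, the index must also track the vested weight.

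Kruse and Strack (2019) and He, Tan, and Zou (2021) design rewards that implement stopping times. Their rewards depend on the date at which the agent stops, which is the dependence ruled out here.

\section{Conclusion}

The provision of certainty does not rest on breakdown signals. Under any public signal process, the principal starts with a high Pareto weight and lowers it only when a waiting agent would be ready to invest. When the agent earns no rent, this compresses the value of investing at the moment he would act on his information. It need not compress his ex post payoff, so a rule that exposes an investor to more risk can still be the optimal way to discourage waiting.

We have kept the finite horizon and the separable form of the agent's payoff. We have also left open whether moral hazard delays investment under general signals. Theorem \ref{thm:original} reduces the second-best side of that question to a stopping problem.

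\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Baldursson, F. M., and I. Karatzas (1997): ``Irreversible Investment and Industry Equilibrium,'' \textit{Finance and Stochastics}, 1, 69--89.
\item Bank, P., and N. El Karoui (2004): ``A Stochastic Representation Theorem with Applications to Optimization and Obstacle Problems,'' \textit{Annals of Probability}, 32, 1030--1067.
\item Bernanke, B. S. (1983): ``Irreversibility, Uncertainty, and Cyclical Investment,'' \textit{Quarterly Journal of Economics}, 98, 85--106.
\item Choi, A. B., C. Schlom, and C. Zhu (2026): ``Providing Certainty,'' arXiv:2606.28583.
\item El Karoui, N., and A. Meziou (2008): ``Max-Plus Decomposition of Supermartingales and Convex Order. Application to American Options and Portfolio Insurance,'' \textit{Annals of Probability}, 36, 647--697.
\item Grossman, S. J., and O. D. Hart (1983): ``An Analysis of the Principal-Agent Problem,'' \textit{Econometrica}, 51, 7--45.
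\item Harris, M., and B. Holmstr\"om (1982): ``A Theory of Wage Dynamics,'' \textit{Review of Economic Studies}, 49, 315--333.
\item He, X., X. Tan, and J. Zou (2021): ``An Exit Contract Optimization Problem,'' arXiv:2108.09008.
\item Karatzas, I., and S. E. Shreve (1984): ``Connections between Optimal Stopping and Singular Stochastic Control I,'' \textit{SIAM Journal on Control and Optimization}, 22, 856--877.
\item Kruse, T., and P. Strack (2019): ``An Inverse Optimal Stopping Problem for Diffusion Processes,'' \textit{Mathematics of Operations Research}, 44, 423--439.
\item Leahy, J. V. (1993): ``Investment in Competitive Equilibrium: The Optimality of Myopic Behavior,'' \textit{Quarterly Journal of Economics}, 108, 1105--1133.
\item Marcet, A., and R. Marimon (2019): ``Recursive Contracts,'' \textit{Econometrica}, 87, 1589--1631.
\item Miao, J., and Y. Zhang (2015): ``A Duality Approach to Continuous-Time Contracting Problems with Limited Commitment,'' \textit{Journal of Economic Theory}, 159, 929--988.
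\end{list}
\endgroup

\appendix
\section{Appendix}

\subsection{Additional Notation and Preliminaries}

Let $a^+=\max\{a,0\}$, $a^-=\max\{-a,0\}$, and $Q_{T+1}=0$. Since $\max\{U_{s+1},C_{s+1}\}=U_{s+1}+Q_{s+1}^+$, every rule satisfies
\begin{equation}\label{eq:Q}
Q_s=\E_s[Q_{s+1}^+]-\E_s[u_s-u_{s+1}]\qquad(s\le T).
\end{equation}
For a ratchet $\lambda$ and a rule $y$, define
\begin{equation}\label{eq:Gamma}
\Gamma(\lambda,y)=\E_t\sum_{s=t}^T\lambda_s(u_s-u_{s+1})=\E_t\Big[\mu_T\,w(\theta,y)+\sum_{s=t}^T\lambda_s(g_s-g_{s+1})\Big].
\end{equation}
Substitute \eqref{eq:Q}, write $Q_s=Q_s^+-Q_s^-$, and sum by parts. This gives
\begin{equation}\label{eq:identity}
\Gamma(\lambda,y)=R(\lambda,y)-\lambda_tQ_t^+,
\end{equation}
where
\[
R(\lambda,y)=\E_t\Big[\sum_{s=t+1}^T(\lambda_{s-1}-\lambda_s)Q_s^++\sum_{s=t}^T\lambda_sQ_s^-\Big]\ge0 .
\]
Note that $R(\lambda,y)=0$ if and only if \eqref{R2} holds and \eqref{R1} holds for $s>t$.

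\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The agent's value at a node of date $t$ is $\max\{U_t,C_t\}$. A stopping time $\sigma\ge t$ is a best response if and only if it waits only where $Q_s\ge0$ and stops only where $Q_s\le0$. If $\sigma$ is a best response and $\sigma'\ge t$ stops only where $Q_s\le0$, then $\sigma\wedge\sigma'$ is a best response.
\item Let $f\in\{u,v\}$ and $t\le s\le T$. At any node where $\E_s[f(\theta,y,s)]\ge0$, we have $\E_s[f(\theta,y,t)]\ge\E_s[f(\theta,y,s)]$.
\item If $X$ and $X'$ are bounded with equal means, and $X$ lies between $0$ and $X'$, then $X$ is a mean-preserving contraction of $X'$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Putting $\lambda_s=\one\{\sigma>s\}$ in \eqref{eq:identity} gives
\[
\max\{U_t,C_t\}-\E_t[u_\sigma]=\E_t\sum_{s=t}^T\big(Q_s^+\one\{\sigma=s\}+Q_s^-\one\{\sigma>s\}\big).
\]
The right side is non-negative, and it vanishes for $\sigma=\min\{s\ge t:Q_s\le0\}$. All three claims follow.

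(b) The mean of a bounded random vector in $\mathbb R^2$ lies in the convex hull of its range. Apply this to $(f(\theta,y,t),f(\theta,y,s))$ under $\Pb_s$, and use APM.

(c) Let $\psi$ be convex, with subgradient $k$ at $0$. Then $\psi(x)-kx$ is non-decreasing as $x$ moves away from $0$. Hence $\psi(X)-kX\le\psi(X')-kX'$. Take expectations.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ratchet}}\label{pf:ratchet}

A rule is feasible if and only if $\E_t[u_t-u_\sigma]\ge0$ for all $\sigma\ge t$. The difference
\begin{equation}\label{eq:diff}
u_t-u_\sigma=(\phi(t)-\phi(\sigma))\,w(\theta,y)+g_t-g_\sigma
\end{equation}
is non-decreasing in $y$. Thus $\bar y$ is feasible if any rule is. Assume from now on that it is.

\paragraph*{Step 1: A supported rule is the unique solution.} Let $\lambda$ support $y$. Then $y$ is feasible by \eqref{R1}, and $\Gamma(\lambda,y)=0$ by \eqref{eq:identity}. For any feasible $y'$, \eqref{eq:identity} gives $\Gamma(\lambda,y')\ge0$. Hence
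\begin{align*}
\E_t[v(\theta,y',t)]&\le\E_t[v(\theta,y',t)]+\Gamma(\lambda,y')\\
&\le\E_t[v(\theta,y,t)]+\Gamma(\lambda,y)=\E_t[v(\theta,y,t)].
\end{align*}
The second inequality follows from \eqref{eq:Gamma}, because $y$ is the unique pointwise maximizer of $v+\mu_Tw$. It is strict unless $y'=y$.

Let $\lambda^*$ be the ratchet \eqref{eq:index}, and let $y^*=Y(\theta,\mu_T^*)$. Both parts of the theorem will follow once we show that $\lambda^*$ supports $y^*$.

\paragraph*{Step 2: $\lambda^*$ solves a dual problem.} We claim that, among ratchets bounded by $K$, the ratchet $\lambda^*$ minimizes
\[
D(\lambda)=\E_t\Big[H(\theta,\mu_T)+\sum_{s=t}^T\lambda_s(g_s-g_{s+1})\Big].
\]
The function $H(\theta,\cdot)$ is convex. By the envelope theorem, it has the bounded continuous derivative $w(\theta,Y(\theta,\cdot))$. By backward induction, $G_s$ and $J_s$ are convex and continuous in $(z,\ell)$, measurable in the node, and uniformly bounded on bounded sets. The index is jointly measurable in $z$ and the node, because $L_s(z)\le\ell$ if and only if $J_s(z,\ell)=J_s(z,K)$. By convexity, the minimum defining $J_s(z,\ell)$ is attained at $\min\{\ell,L_s(z)\}$.

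Set $\lambda_{t-1}=K$. Every ratchet bounded by $K$ satisfies
\[
J_s(z_s,\lambda_{s-1})\le G_s(z_s,\lambda_s)=\E_s\big[J_{s+1}(z_{s+1},\lambda_s)+\lambda_s(g_s-g_{s+1})\big],
\]
with equality for $\lambda^*$. Iterating from $t$ to $T$ gives $D(\lambda)\ge J_t(0,K)=D(\lambda^*)$.

\paragraph*{Step 3: Complementary slackness.} Evaluate $Q_s$ at $y^*$. Let $\lambda$ be any ratchet bounded by $K$. By Step 2, the right derivative of $D(\lambda^*+\epsilon(\lambda-\lambda^*))$ at $\epsilon=0$ is non-negative. By bounded convergence and \eqref{eq:Gamma}, this derivative is $\Gamma(\lambda,y^*)-\Gamma(\lambda^*,y^*)$.

Choose $\lambda_s=K\,\one\{Q_t>0,\dots,Q_s>0\}$. Then $R(\lambda,y^*)=0$, so $\Gamma(\lambda,y^*)=-KQ_t^+$. Applying \eqref{eq:identity} to $\lambda^*$, we obtain
\[
R(\lambda^*,y^*)+(K-\lambda_t^*)\,Q_t^+\le0 .
\]
Both terms are non-negative, so both vanish. It remains to show that $Q_t\le0$.

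\paragraph*{Step 4: Feasibility.} Suppose $Q_t>0$. Then $\lambda_t^*=K>0$ by Step 3. Let $\sigma$ be the date of the first cut. Since $R(\lambda^*,y^*)=0$, Lemma \ref{lem:basic}(a) shows that $\sigma$ is a best response to $y^*$. Thus $\E_t[u_t-u_\sigma]=-Q_t<0$.

On a history where $\phi(\sigma)<\phi(t)$, some $s$ with $t\le s<\sigma$ has $d_s>0$. Then $\mu_T^*\ge Kd_s\ge\bar\mu$, so $y^*=\bar y$. On every other history, \eqref{eq:diff} does not depend on the policy. Hence $\E_t[u_t-u_\sigma]$ takes the same negative value under the constant rule $\bar y$. This contradicts the feasibility of $\bar y$. \qed

\subsection{Proof of Theorem \ref{thm:certainty}}\label{pf:certainty}

At a node where $Q_s\le0$, we have $U_s\ge C_s\ge0$. By Lemma \ref{lem:basic}(b),
\begin{equation}\label{eq:good}
Q_s\le0\quad\Longrightarrow\quad\E_s[u_t]\ge\E_s[u_s]\ge0 .
\end{equation}

\paragraph*{Proof of (a).} Let $\sigma_c=\min\{s\ge t:\mu_s\le c\}$. It stops only at $t$ or at a cut, and $\{\sigma_c<\infty\}=\{\mu_T\le c\}$. The first claim follows from \eqref{R1} and \eqref{eq:good}.

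For the second claim, suppose that $B=\{\mu_T>c\}$ has positive probability, and that $u_t>0$ and $y>0$ on $B$. Let $\sigma=\min\{s\ge t:\mu_s\le c\text{ or }\lambda_s=0\}$. By \eqref{R1} and \eqref{R2}, $\sigma$ is a best response. So is investing at $t$. Therefore
\[
0=\E_t[u_t-u_\sigma]=\E_t\big[u_t\one\{\sigma=\infty\}\big]+\E_t\big[\E_\sigma[u_t-u_\sigma]\,\one\{\sigma<\infty\}\big].
\]
The event $\{\sigma=\infty\}$ lies in $B$, where $u_t>0$. The last integrand is non-negative by \eqref{eq:good}. It follows that $\sigma<\infty$ and $\E_\sigma[u_t-u_\sigma]=0$ almost surely.

If $\mu_\sigma>c$, then $\lambda_\sigma=0$, so $\mu_T=\mu_\sigma=z_\sigma$. Hence $B=\{\mu_\sigma>c\}$, an event determined by the node at which $\sigma$ stops. On $B$ we have $z_\sigma>0$, which implies $\phi(\sigma)<\phi(t)$. We can thus find a node, of some date $s$ with $\phi(s)<\phi(t)$, at which $\E_s[u_s]=\E_s[u_t]>0$ and $\Pb_s(y>0)=1$.

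At this node, replace $y$ by $(1-\epsilon)y$. For small $\epsilon>0$, $\E_s[u_s]$ remains positive. By \eqref{eq:diff}, $\E_s[u_t-u_s]$ becomes negative. This contradicts Lemma \ref{lem:basic}(b).

\paragraph*{Proof of (b).} Since $y$ is not efficient, $\mu_T$ is not constant. Choose $c\ge0$ with $0<\Pb_t(\mu_T\le c)<1$. By (a) and interiority, there are $\eta>0$ and events of positive probability
\[
F\subseteq\{\mu_T\le c,\ u_t\ge0\},\qquad B\subseteq\{\mu_T>c,\ u_t\le0\}
\]
on which $\eta\le y\le\bar y-\eta$. Let $\tilde y=y+\epsilon\one_F-\delta\one_B$.

Since $w$ and $v$ are bounded and concave, their derivatives are continuous in $y$ and uniformly bounded on $[\eta/2,\bar y-\eta/2]$. We may therefore differentiate under the expectation. For small $\epsilon>0$, the implicit function theorem gives $\delta(\epsilon)>0$ that keeps $\E_t[w]$ unchanged, with $\delta'(0)=\E_t[w_y\one_F]/\E_t[w_y\one_B]$. The agent's payoff rises only where it is non-negative, and falls only where it is non-positive. By Lemma \ref{lem:basic}(c), the change is a mean-preserving spread.

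Interiority gives $v_y=-\mu_Tw_y$. The derivative of the principal's payoff at $\epsilon=0$ is therefore
\[
\delta'(0)\,\E_t[\mu_Tw_y\one_B]-\E_t[\mu_Tw_y\one_F]>c\,\delta'(0)\,\E_t[w_y\one_B]-c\,\E_t[w_y\one_F]=0 .
\]

\paragraph*{Proof of (c).} We have $u_s=\phi(s)(w+\gamma_s)$ and $\mu_t=\phi(t)\lambda_t$. Summing by parts,
\begin{align*}
\sum_{s=t}^T\lambda_s(u_s-u_{s+1})&=\mu_t(w+\gamma_t)-\sum_{s=t+1}^T(\mu_{s-1}-\mu_s)(w+\gamma_s)\\
&=\frac{\mu_Tu_t}{\phi(t)}+\sum_{s=t+1}^T(\mu_{s-1}-\mu_s)(\gamma_t-\gamma_s).
\end{align*}
The left side has expectation $\Gamma(\lambda,y)=0$, which gives the formula. The signs follow because $U_t\ge0$, and because an inefficient rule has a cut with positive probability. \qed

\subsection{Proof of Corollary \ref{cor:breakdown}}\label{pf:breakdown}

By Remark \ref{rem:CSZ}, $y<\bar y$ and $Y(1,\mu)\ge Y(0,\mu)$. We first show that
\begin{equation}\label{eq:chain}
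\mu_T(\bfb_{t+1})\ge\dots\ge\mu_T(\bfb_T)\ge\mu_T(\bfa).
\end{equation}
Suppose $\bfb_s$ has no cut from date $s$ on. Its final weight is then the weight at the no-breakdown node of date $s-1$, which is at least the final weight of $\bfb_{s+1},\dots,\bfb_T,\bfa$.

Suppose instead that $\bfb_s$ has a cut at some $r\ge s$. By \eqref{eq:good}, $u(0,y(\bfb_s),t)\ge0$, and so $y(\bfb_s)>0$. As $y(\bfb_s)$ is interior, any history with a strictly higher weight has a strictly higher policy, and hence $u_t>0$. By Theorem \ref{thm:certainty}(a), there is no such history. This proves \eqref{eq:chain}, and with it the ordering of policies.

Next, $m=-v_y/w_y$ satisfies $m\ge\mu_T$, with equality where $y>0$. If $y(\bfa)>0$, then \eqref{eq:chain} gives $m(\bfb_T)\ge m(\bfa)$. If $y(\bfa)=0$, the same inequality follows from $m(\bfa)\ge0$, concavity, and the ordering of $v_y$ and $w_y$ across states. This is the first displayed inequality.

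The second is immediate if $y(\bfa)\ge y(\bfb_{t+1})$. Otherwise, $y(\bfb_{t+1})>0$ and $\mu_T(\bfa)<\mu_T(\bfb_{t+1})$. The histories with the highest weight then all have $\theta=0$ and policy $y(\bfb_{t+1})$. Theorem \ref{thm:certainty}(a), with $c$ just below this weight, gives $u(0,y(\bfb_{t+1}),t)\le0$. Thus every breakdown yields a non-positive payoff. Since $U_t\ge0$, we have $u(1,y(\bfa),t)\ge0$. \qed

\subsection{Proof of Theorem \ref{thm:original}}\label{pf:original}

The construction in Theorem \ref{thm:ratchet} makes $y^{(t)}$ and $W_t$ measurable. Let $(y,\tau)$ be feasible for $\original$. By Lemma \ref{lem:basic}(a), $y$ is feasible for $\inner$ at almost every node where $\tau=t$. Also, $v\le0$ on $\{\tau=\infty\}$. Hence
\begin{equation}\label{eq:upper}
\E[v(\theta,y,\tau)]\le\E[W_\tau]\le\E[W_{\tau^*}].
\end{equation}

Under $y^*$, the stopping time $\tau^*$ stops only where $Q_s\le0$. By Lemma \ref{lem:basic}(a), the agent has a best response $\tau'\le\tau^*$. Consider a node where $\tau^*=t$. The node determines $\tau'$, and $W_t\ge0$ because never stopping is available. Lemma \ref{lem:basic}(b) gives $\E_t[v(\theta,y^*,\tau')]\ge W_t$. On $\{\tau^*=\infty\}$, we have $v(\theta,0,\tau')\ge0$. Together with \eqref{eq:upper}, this gives
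\[
\E[W_{\tau^*}]\le\E[v(\theta,y^*,\tau')]\le\E[W_{\tau'}].
\]
So $\tau'$ also maximizes $\E[W_\tau]$. Since $\tau^*$ is the earliest maximizer, $\tau'=\tau^*$. Thus $(y^*,\tau^*)$ is feasible and attains the bound \eqref{eq:upper}, which proves (a).

At any solution, both inequalities in \eqref{eq:upper} are equalities. Part (b) then follows from uniqueness in Theorem \ref{thm:ratchet}. \qed

\subsection{Proofs of Results in Section \ref{sec:rent}}\label{pf:rent}

\paragraph*{Proof of Proposition \ref{prop:rent}.} (a) By \eqref{R1} and \eqref{R2}, $\sigma=\min\{s\ge t:\lambda_s=0\}$ is a best response to $y$. On $\{\sigma<\infty\}$, we have $\mu_T=z_\sigma=0$, so $y=y^0$. Hence $U_t(y)=\E_t[u(\theta,y^0,\sigma)]\le\Unull$.

(b) Since $y\ne y^0$, we have $\lambda_t>0$, and so $\mu_T\ge d_t\lambda_t>0$. Interiority gives $v_y=-\mu_Tw_y<0$ at $y$, and hence $y>y^0$. Since $\Unull>0$, a best response to $y^0$ invests with positive probability. It therefore earns strictly more than $\Unull$ under $y$. \qed

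\paragraph*{Proof of Theorem \ref{thm:contraction}.} Suppose the rent is zero, and let $\sigma^0$ be a best response to $y^0$. Since $y\ge y^0$,
\[
U_t(y)=\E_t[u(\theta,y^0,\sigma^0)]\le\E_t[u(\theta,y,\sigma^0)]\le U_t(y).
\]
Thus $\sigma^0$ is a best response to $y$, and $y=y^0$ on $\{\sigma^0<\infty\}$. Let $\rho=\sigma^0\wedge\sigma_c$, where $\sigma_c=\min\{s\ge t:\mu_s\le c\}$. By \eqref{R1} and Lemma \ref{lem:basic}(a), $\rho$ is a best response to $y$. On $\{\rho<\infty\}$, either $y=y^0$ or $\mu_T\le c$. On $\{\rho=\infty\}$, $\mu_T>c$. This proves \eqref{eq:crossing}.

Conversely, \eqref{eq:crossing} with $c=0$ gives $U_t(y)=\E_t[u(\theta,y,\rho)]\le\E_t[u(\theta,y^0,\rho)]\le\Unull$.

Now let $\rho$ be a best response satisfying \eqref{eq:crossing}. On $\{\rho<\infty\}$, we have $0\le U_\rho(y)\le U_\rho(y^c)$. On $\{\rho=\infty\}$, we have $Q_T(y)\ge0$, so $U_T(y^c)\le U_T(y)\le0$. Thus $X_\rho(y)$ lies between $0$ and $X_\rho(y^c)$. Moreover,
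\[
X_\rho(y)-X_\rho(y^c)=\E_{\rho\wedge T}\big[w(\theta,y)-w(\theta,y^c)\big].
\]
This has mean zero if $U_t(y^c)=U_t(y)$, and Lemma \ref{lem:basic}(c) applies. By \eqref{eq:crossing}, the integrand does not change sign given the node at $\rho\wedge T$. So if $y\ne y^c$, then $X_\rho(y)\ne X_\rho(y^c)$ with positive probability, and $\E_t|X_\rho(y)|<\E_t|X_\rho(y^c)|$. \qed

\subsection{Discussion of Theorem \ref{thm:contraction}: Positive Rent}\label{pf:rentexample}

Let $T=2$. There are three histories. With probability $1/2$, period 1 reveals $\theta=1$. Otherwise, period 2 reveals $\theta=1$ or $\theta=0$, each with total probability $1/4$. Let $\bar y=20$ and
\[
u_1=y+28\theta-25,\qquad u_0=u_1+1,\qquad u_2=u_1/4 .
\]
Let $v=V\one\{t=0\}-y^2/2$, with $V$ large. Then $\phi=(1,1,1/4)$ and $Y(\theta,\mu)=\min\{\mu,\bar y\}$.

Take the ratchet that starts at $12$ and is cut to $0$ when $\theta=1$ is revealed. It gives $y=(0,9,12)$. Then $U_0=C_0=9/4$. In period 1, $(U_1,C_1)$ is $(3,3/4)$ after the revelation and $(-1/2,3/2)$ otherwise. On the last two histories, $U_2$ is $3$ and $-13/4$. So the ratchet supports $y$. Since $\Unull=27/16$, the rent is positive.

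Apart from investing at once, the only best response is $\rho=(1,2,\infty)$, for which $X_\rho(y)=(3,12,-13)$. The comparable efficient rule is the constant $21/4$, for which $X_\rho=(33/4,\,33/4,\,-79/4)$. As $12>33/4$, the former is not a contraction of the latter.

\subsection{Proofs of Results in Section \ref{sec:lookback}}\label{pf:lookback}

\paragraph*{Proof of Theorem \ref{thm:lookback}.} Here $d_s=0$ for $s<T$, and $d_T=1$. Thus $z_s=0$ for $s\le T$, and \eqref{eq:index} gives $\mu_T=\min_sL_s(0)$. We show by backward induction that the convex function $G_s(0,\cdot)$ has the continuous derivative $\ell\mapsto-Q_s(y^\ell)$. Its smallest minimizer $L_s(0)$ then equals $L_s$.

For $s=T$, $G_T(0,\ell)=H(\theta,\ell)+\ell g_T$ has derivative $u(\theta,y^\ell,T)=-Q_T(y^\ell)$. Suppose the claim holds at $s+1$. Then $J_{s+1}(0,\cdot)$, the running minimum of $G_{s+1}(0,\cdot)$, has derivative $-Q_{s+1}(y^\ell)^+$. So $G_s(0,\cdot)$ has derivative $\E_s[g_s-g_{s+1}-Q_{s+1}(y^\ell)^+]$. By \eqref{eq:Q}, this is $-Q_s(y^\ell)$. \qed

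\paragraph*{Proof of Corollary \ref{cor:lookback}.} (a) The assumptions make $Y(\theta,c)$ non-decreasing in $\theta$. Hence $Q_T(y^c)=-u(\theta,Y(\theta,c),T)$ is non-increasing in $x_T$. By \eqref{eq:Q} and backward induction, $Q_s(y^c)$ is a non-increasing function of $x_s$ for every $c$. The same is then true of $L_s$.

(b) Fix $c$ and the no-breakdown node of date $r$. Suppose that $u(0,Y(0,c),k)\ge0$ for some $k\in\{r+1,\dots,T\}$. By APM and the ordering of states, $u_r\ge0$ in both states. By APM again, $u_r\ge u_j$ in both states for all $j>r$. So the agent is willing to invest at the node.

This has two consequences. First, the indices on $\bfb_s$ from date $s$ on are at least the index at date $s-1$, and can be left out of the minimum in Theorem \ref{thm:lookback}. Second, the agent is willing to invest at the node if and only if he prefers $\tau_r$ to never investing and to each $\tau_k$ with $r<k\le T$. Indeed, either investing after a breakdown always loses money, or we are in the case above.

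These conditions say that $\tau_r$ has a non-negative payoff and that $w(0,Y(0,c))\ge\bar A(r,k)$ for all $k>r$. If some $c\le K$ meets them, then $w(0,Y(0,L_r))$ equals the $r$-th term in the formula. If none does, both quantities are at least $w(0,\bar y)$. They then do not affect the minimum, because the conditions can be met at $r=t$. \qed

\subsection{Proof of Theorem \ref{thm:expost}}\label{pf:expost}

\paragraph*{Proof of (a).} Let $\hat y=\E[y\mid\theta]$. Under $\hat y$, $Q_s$ is constant for $s<r$ and is a function of $\theta$ for $s\ge r$. The earliest best response $\sigma$ to $\hat y$ is therefore a function of $\theta$. Since \eqref{eq:diff} is concave in $y$, Jensen's inequality conditional on $\theta$ gives
\[
\E[u(\theta,\hat y,0)-u(\theta,\hat y,\sigma)]\ge\E[u(\theta,y,0)-u(\theta,y,\sigma)]\ge0 .
\]
So $\hat y$ is feasible. It is weakly better for the principal, and uniqueness gives $y=\hat y$.

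Suppose $y\ne y^c$. The two rules give the agent the same mean, so $y>y^c$ in one state and $y<y^c$ in the other. In the first state, $\mu_T>c$ and $y>0$. In the second, $\mu_T<c$. By Theorem \ref{thm:certainty}(a), $u(\theta,y,0)$ is non-positive in the first state and non-negative in the second. It thus lies between $0$ and $u(\theta,y^c,0)$, and Lemma \ref{lem:basic}(c) applies.

\paragraph*{Proof of (b).} A posterior that reaches $\{0,1\}$ stays there. So if information is not one-shot, there is a date $r$ at which $\pi_r$ is not constant and $N=\{0<\pi_r<1\}$ has positive probability. For $I\in(0,1]$, take $\bar y\ge3$, $v(\theta,y,\infty)=0$, and, for $t\le T$,
\[
u(\theta,y,t)=y+\theta-1-I-\one\{t>r\},\qquad v(\theta,y,t)=\one\{t=0\}+y-y^2/2 .
\]
Both are non-increasing in $t\le T$, so they have APM. The other assumptions of CSZ are immediate.

The agent can wait until $r$ at no cost, so any feasible rule has $\E_r[u_0]\ge0$. That is, $\E_r[y]\ge1+I-\pi_r$. By Jensen's inequality, the best rule with this property is $y=1+(I-\pi_r)^+$. It gives
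\[
u_0=\theta-\min\{\pi_r,I\}.
\]
This rule is feasible, since $(U_s)_{s\le r}$ is a non-negative martingale and $u_s\le0$ for $s>r$. Hence it solves $[\mathcal P(0)]$. It is interior. Also, $W_0\ge1>1/2\ge W_t$ for $t\ge1$, so $\tau^*=0$.

Efficient rules are constant. The comparable one gives the payoff $\theta-m_I$, where $m_I=\E[\min\{\pi_r,I\}]$. Any contraction of this payoff lies in $[-m_I,1-m_I]$. On $N$, both states have positive conditional probability, so a contraction requires $\min\{\pi_r,I\}=m_I$ on $N$.

Suppose this held for both $I=1$ and $I=\pi_0$. The first case gives $\pi_r=\pi_0$ on $N$. The second then gives $\E[\min\{\pi_r,\pi_0\}]=\pi_0$, so $\pi_r\ge\pi_0$. As $\E[\pi_r]=\pi_0$, the posterior $\pi_r$ is constant, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:reversal}}\label{pf:reversal}

Take $\bar y\ge20$, $v(\theta,y,\infty)=0$, and, for $t\le2$,
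\[
u(\theta,y,t)=y+7\theta-7-14\cdot\one\{t=2\},\qquad v(\theta,y,t)=V\one\{t=0\}-\kappa_\theta(y).
\]
Here $\kappa_1(y)=y^2/2$ and $\kappa_0(0)=0$. In both parts, $\kappa_0''>0$ and $\kappa_0'\ge\kappa_1'$, so the assumptions of CSZ hold. For large $V$, we have $\tau^*=0$.

We will give a weight for each node of date 1 such that $U_1=0$ and $u_2\le0$. Let $\lambda_0$ be the larger weight, and let $\lambda_1=\lambda_2$ be the weight at the realized node. Then $Q_0=Q_1=0\le Q_2$. The ratchet supports the resulting rule, which is optimal by Theorem \ref{thm:ratchet}. Pairs below list state 1 first.

\paragraph*{Proof of (a).} Let $\kappa_0'(y)=3+(y^4+5y-6)/90$, which equals $3,4,6$ at $y=1,3,4$. Use weight $6$ when $\pi_1=1/3$. The policies are $(6,4)$, and the payoffs $u_0$ are $(6,-3)$. Use weight $3$ when $\pi_1=2/3$. The policies are $(3,1)$, and the payoffs are $(3,-6)$.

The comparable efficient rule has weight $4$, policies $(4,3)$, and payoffs $(4,-4)$. Under the optimal rule,
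\[
\E[u_0\mid\theta=1]=\tfrac13\cdot6+\tfrac23\cdot3=4,\qquad \E[u_0\mid\theta=0]=-\tfrac23\cdot3-\tfrac13\cdot6=-4 .
\]
So the optimal payoff is the efficient payoff plus non-degenerate noise with conditional mean zero.

\paragraph*{Proof of (b).} Let $\kappa_0'(y)=14+y$. Use weight $14$ when $\pi_1=1/3$, and weight $7/2$ when $\pi_1=2/3$. The policy is $0$ in state 0, and the payoffs are $(14,-7)$ and $(7/2,-7)$. The rule is not a function of $\theta$, so it is not efficient.

Let another rule give a payoff $\tilde u_0$ that is a mean-preserving spread of $u_0$. The lowest possible payoff is $-7$, and it occurs only when $\theta=0$ and the policy is $0$. Applying the convex function $x\mapsto(\epsilon-7-x)^+/\epsilon$ and letting $\epsilon\downarrow0$ gives $\Pb(\tilde u_0=-7)\ge1/2$. So the other rule also sets the policy to $0$ in state 0. In state 1, the policy equals the payoff. The principal's cost is therefore $\E[(\tilde u_0^+)^2]/2\ge\E[(u_0^+)^2]/2$, and she does not benefit. \qed

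\end{document}
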